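\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cp}{\CC P^2}
\newcommand{\cpb}{\overline{\CC P^2}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Arbitrary Lefschetz fibrations and branched covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed 4-manifold with a Lefschetz fibration of any genus over any
closed surface. We show that a fiber-preserving map of degree $d\geq4$ from $M$
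to an $S^2$-bundle deforms to a simple branched covering if and only if it
satisfies an evident condition on the reducible fibers. In particular, a
relatively minimal fibration with a section is a 4-fold cover of an
$S^2$-bundle, with no blowing up. The branch surface has nodes and cusps, and
can be made embedded by blowing up with both orientations. We also show that
three sheets do not suffice, even after blowing up, and that ordinary blow-ups
do not suffice to give a simple covering with embedded branch surface.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Lefschetz fibrations owe their place in 4-manifold topology to Donaldson
\cite{d} and Gompf \cite{gs}, who showed that up to blowing up they describe
essentially the same manifolds as symplectic forms do. Branched coverings are
another way to build a 4-manifold from a simpler one. It is natural to ask for
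both structures at once, that is, for a branched covering of an $S^2$-bundle
which takes fibers to fibers.

For hyperelliptic fibrations over $S^2$ such coverings were found by Fuller
\cite{f} and by Siebert and Tian \cite{st}, and in genus 2 by Smith \cite{s}.
If no vanishing cycle separates, the total space is a double cover of an
$S^2$-bundle with embedded branch surface. Otherwise the same holds after
blowing up both manifolds. An early version \cite{f0} of Fuller's paper
asserted that all Lefschetz fibrations arise in this way from simple 3-fold
covers, but this is impossible by \cite{st}.

We remove the hyperelliptic hypothesis, the restriction on the base, and the
blow-ups. Throughout, $f:M\to C$ is a genus $h$ Lefschetz fibration over a
closed surface, with fiber class $F$. Surface bundles are allowed. A
\emph{fibered branched covering}, defined in Section 1, is a fiber-preserving
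simple branched covering whose branch surface has only nodes and cusps. Give
each component of a reducible fiber the \emph{weight} 1 if it is a sphere, and
2 otherwise.

\begin{Main}\label{A}
Let $P\to C$ be an $S^2$-bundle, and let $\varphi:M\to P$ be a continuous
fiber-preserving map of degree $d\geq4$. Then $\varphi$ is homotopic through
fiber-preserving maps to a fibered branched covering if and only if its degree
on each component of each reducible fiber is at least the weight of that
component.
\end{Main}

The existence of a covering thus becomes a question about the intersection form.

\begin{Cor}\label{crit}
Let $d\geq4$. Then $M$ is a $d$-fold fibered branched cover of an $S^2$-bundle
if and only if some $\alpha\in H_2(M;\ZZ)$ has $\alpha\cdot F=d$ and
$\alpha^2\equiv0\pmod d$, and meets each component of each reducible fiber in
at least its weight.
\end{Cor}

\begin{Cor}\label{deg}
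Let $f$ be relatively minimal with $h\geq2$, and let $m$ be the divisibility of
$F$ modulo torsion. Then $m$ divides $h-1$, and also the degree of every
fibered branched covering.
\begin{itemize}
\item[(a)] $M$ is a fibered branched cover of an $S^2$-bundle of degree
$\max(4,2m)$.
\item[(b)] If $f$ has a section, or is a hyperelliptic fibration over $S^2$,
then degree $4$ occurs. It is the least degree if some vanishing cycle
separates.
\item[(c)] If no vanishing cycle separates, the degrees $d\geq4$ which occur
are the multiples of $m$, unless $m$ is even and $F/m$ is characteristic. In
that case they are the multiples of $2m$.
\end{itemize}
\end{Cor}

The branch surfaces in \cite{f} are embedded. We can recover this feature if we
blow up with both orientations.

\begin{Main}\label{B}
Let $\varphi:M\to P$ satisfy the conditions of Theorem~\ref{A}. Then there are
manifolds $M'$ and $Y$, obtained from $M$ and $P$ by blowing up with both
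orientations, and a $d$-fold branched covering $M'\to Y$ which commutes with
the projections to $C$ and is branched over an embedded surface. The branching
is simple except over some spheres contained in fibers.
\end{Main}

Our last theorem shows that the bound $d\geq4$ is sharp, and that the form
which the result of \cite{f} takes for double covers cannot be kept for simple
covers of any degree.

\begin{Main}\label{C}
\begin{itemize}
\item[(a)] There is a Lefschetz fibration over $S^2$, with a section and
irreducible fibers, such that no blow-up of it is a fiber-preserving branched
cover of degree at most $3$ of a blown-up $S^2$-bundle. Here both orientations
and arbitrary branch sets are allowed.
\item[(b)] Let $f$ be relatively minimal, with $h\geq2$ and $\mu$ critical
points. Suppose that an ordinary blow-up of $M$ is a fiber-preserving simple
cover of an ordinary blow-up of an $S^2$-bundle, branched over an embedded
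surface and holomorphic near its degenerate fibers. Then
\[(2h+1)\sign(M)+(h+1)\mu\geq0.\]
For every $h\geq3$ there are fibrations which violate this inequality.
\end{itemize}
\end{Main}

We do not know whether ordinary blow-ups suffice in Theorem~\ref{B}, where
non-simple branching is allowed. We also do not control the signs of the nodes
and cusps in Theorem~\ref{A}, so our coverings need not be symplectic.

Theorem~\ref{A} is a version for families of the theorem of Edmonds \cite{ed}
on deforming maps of surfaces to branched coverings. Fibrations over the disk
with bounded fibers were described as branched covers by Loi and Piergallini
\cite{lp}. Coverings of $\cp$ and of $S^2$-bundles, with no prescribed
fibration, were constructed by Auroux \cite{au} and by Piergallini and Zuddas
\cite{pz}.

Section 1 contains definitions and a local model. In Section 2 we study
families of branched covers of a disk. This requires generators for the group
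of braids which lift to the identity. Birman and Wajnryb \cite{bw} found such
generators in degree 3, and Apostolakis \cite{ap} for 4-fold covers of the
sphere. The two local moves which appear here are those of the covering moves
theorems in dimension three \cite{ap,bp}. We prove the statement we need in
full, using an arc complex of Harr, Vistrup and Wahl \cite{hvw}.
Theorem~\ref{A} and its corollaries are proved in Section 3. Theorem~\ref{B} is
proved in Section 4, by resolving singularities in the spirit of \cite{f}.
Section 5 contains the examples for Theorem~\ref{C}.

\section{Lefschetz Fibrations}

All manifolds are oriented, and $M$ is closed and connected. The regular fiber
$\Sigma$ of $f$ is connected, and each singular fiber contains one critical
point. We identify $H_2(M)$ with $H^2(M)$. An $S^2$-bundle $q:P\to C$ has
structure group $SO(3)$, so its fibers are Riemann spheres. A map $p:M\to P$ is
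\emph{fiber-preserving} if $qp=f$.

A \emph{simple covering} of a disk or sphere is a smooth branched covering with
distinct critical values, which near each critical point has the form $c+w^2$
in some chart $w$.

\begin{Def}
A smooth fiber-preserving map $p:M\to P$ is a \emph{fibered branched covering}
if the following hold.
\begin{itemize}
\item[(1)] Near a regular point of $f$, in oriented coordinates in which both
projections are $(z,w)\mapsto z$, the map $p$ sends $(z,w)$ to one of
\[(z,w),\qquad(z,w^2),\qquad(z,w^3-3zw),\qquad(z,w^3-3\bar zw).\]
\item[(2)] Near a critical point of $f$ it has the form
$(v,w)\mapsto(v^2+w^2,w)$.
\item[(3)] The set of critical values of $p$ is an embedded surface, apart from
the \emph{cusps} given by the last two models in (1), and from \emph{nodes},
where two branches of the second type cross transversely.
\end{itemize}
\end{Def}

\begin{Lem}\label{model}
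Let $U$ be a small disk about a critical value of $f$, and let $d\geq2$. If the
singular fiber is reducible, prescribe degrees on its components which have sum
$d$ and are at least the weights. Then there is a $d$-fold fibered branched
covering $f^{-1}(U)\to U\times S^2$ with these degrees, whose branch surface is
embedded and misses $U\times\{0\}$.
\end{Lem}

\begin{proof}
A closed connected surface is a simple cover of $S^2$ in every degree $\geq2$,
and also in degree 1 if it is a sphere. Choose such coverings, of the required
degrees and with distinct nonzero branch points, for the components of the
normalized singular fiber. Add two branch points $c\pm\sqrt z$ with the same
transposition. If there are two components, let it join one sheet of each. For
small $z\neq0$ we get a simple covering by $\Sigma$, and the arc between the new
points lifts to a curve of the same topological type as the vanishing cycle.
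As $z$ ranges over a disk, the total space is a Lefschetz fibration with this
vanishing cycle, given near its critical point by $v^2=z-(w-c)^2$. It is
therefore isomorphic to $f^{-1}(U)$ \cite{k}.
\end{proof}

\section{Branched Covers of a Disk}

Let $S$ be a compact connected surface of genus $g$ with $r\geq1$ boundary
components, and let $D$ be a disk. Fix a $d$-fold orientation-preserving
covering $\partial S\to\partial D$, with $d\geq 2$. The preimages of a base
point of $\partial D$ are the \emph{marked points}. A simple covering $S\to D$
with these boundary values has $b=d-\chi(S)$ branch points, and such coverings
exist.

An \emph{arc system} is a sequence $(e_1,\dots,e_k)$ of arcs in $S$ with
disjoint interiors, each joining two distinct marked points, such that at each
marked point the arcs leave counterclockwise in the order of their indices. We
consider arc systems up to isotopy. Cutting along a system splits each marked
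point into corners, and we mark the last of these. When we cut along one arc,
each of its two copies ends at a marked corner. By induction, every boundary
component of the cut surface has a marked point. Arc systems which begin with
$(e_1,\dots,e_k)$ correspond to arc systems in the cut surface.

Let $\cE(S)$ be the set of arc systems of length $b$. By an Euler
characteristic count, such a system cuts $S$ into $d$ disks. Given a simple
covering $S\to D$ and a Hurwitz system of paths from the base point to the
branch points, the lifts of the paths which end at critical points form an
element of $\cE(S)$. Every element arises in this way, since the ribbon graph
formed by the arcs is determined by their endpoints. It determines the covering
up to isotopy, since the arcs fill $S$. This correspondence is due to Chang,
Haiden and Schroll \cite{chs}.

Changing the Hurwitz system defines a right action of the braid group $B_b$ on
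$\cE(S)$. The generator $\sigma_i$ replaces $(e_i,e_{i+1})$ by
$(e_{i+1},e_i')$, where $e_i'$ is obtained by sliding $e_i$ over $e_{i+1}$ at
their common endpoints. Let $X\in\cE(S)$. We call $\beta\sigma_i^2\beta^{-1}$ a
\emph{node for $X$} if the $i$th and $(i+1)$st arcs of $X\beta$ have no common
endpoint. We call $\beta\sigma_i^3\beta^{-1}$ a \emph{cusp for $X$} if they have
exactly one. Nodes and cusps for $X$ fix $X$.

\begin{Prop}\label{kernel}
If $d\geq4$, then $B_b$ acts transitively on $\cE(S)$, and the stabilizer of
$X$ is generated by the nodes and cusps for $X$.
\end{Prop}

\subsection*{Low genus}

\begin{Lem}\label{low}
Proposition~\ref{kernel} holds if $g\leq2$, and if $(g,r)=(3,1)$.
\end{Lem}

\begin{proof}
Let $n_1,\dots,n_r$ be the degrees of the boundary circles. Let $\widehat\cH$
be the space of meromorphic functions on compact Riemann surfaces, with poles
of orders $n_1,\dots,n_r$, together with an isotopy class of identifications of
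the preimage of a large disk with $S$, respecting the boundary coverings.
Deforming each critical point $w^k$ to $w^k+c_2w^{k-2}+\dots+c_k$ gives local
coordinates, so $\widehat\cH$ is a complex manifold of dimension $b$. The
functions with $b$ distinct critical values form the covering space of the
configuration space of $\CC$ with fiber $\cE(S)$. Their complement is a
hypersurface, at a general point of which either two critical points or two
critical values have collided. Its meridians are cusps and nodes. So it
suffices to show that $\widehat\cH$ is connected and simply connected.

If $g=0$ and $r\leq2$, then $\widehat\cH$ is an affine space, by the normal
forms for polynomials and Laurent polynomials. Otherwise let $\cT$ be the
Teichm\"uller space of curves of genus $g$ with points $p_1,\dots,p_r$. Let
$\cH\to\cT$ be the space of functions with polar divisor $\sum n_ip_i$. As
$\cT$ is contractible, the leading coefficients at the poles define a map
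$a=(a_1,\dots,a_r):\cH\to(\CC^*)^r$. The space $\widehat\cH$ is the pullback of
the universal cover of $(\CC^*)^r$. We must show that $\cH$ is connected and
that $a$ is an isomorphism on $\pi_1$.

We use an observation of Nori \cite{n}. Suppose that $\cH$ is connected, and is
a bundle with connected fiber $\Phi$ over the complement of a proper analytic
set $A\subset\cT$. Suppose also that each codimension one component of $A$ has
a small transverse disk which lifts to $\cH$. Then $\pi_1\Phi\to\pi_1\cH$ is
onto. Indeed, $\pi_1(\cT-A)$ is normally generated by the boundaries of these
disks, and their lifts are null-homotopic in $\cH$. In each case below $a$
induces an isomorphism $H_1(\Phi)\cong\ZZ^r$. It will then suffice to show that
the image of $\pi_1\Phi$ is abelian.

\emph{Case 1: $d>2g-2$.} The spaces $H^0(\sum n_ip_i)$ form a vector bundle
over $\cT$, and $\cH$ is the complement of the zero sets of the linear forms
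$a_i$. These forms are nonzero on every fiber if $d-1>2g-2$. The only other
possibility is $(g,d)=(3,5)$, where $a_1$ vanishes on the fibers for which
$4p_1$ is canonical; this locus has codimension two. So $\cH$ is connected, and
it submerses onto the complement of a set of codimension at least two. The
observation applies, and $\Phi$ is the complement of $r$ hyperplanes.

An effective divisor of degree at least $g$ supported on general points is
nonspecial. Hence any $k\leq\min(r,d-g)$ of the $a_i$ are independent on a
general fiber. In particular the hyperplanes are distinct. If any $\min(r,3)$
of them are independent, then $\pi_1\Phi$ is abelian \cite{ot}. This leaves
only $g=2$, $d=4$ and $r\in\{3,4\}$.

For these we fix a curve $y^2=R(x)$ and move the poles, ignoring additive
constants. Prescribed principal parts come from a function $u$ exactly when the
residues of $u\,dx/y$ and of $xu\,dx/y$ each sum to zero. We normalize $a_i$ to
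be the leading coefficient of $u\,dx/y$, and write $x_i=x(p_i)$.

Let $r=3$ and $n_1=2$. Take $R(0)=0$, and let $\zeta=\sqrt x$ be the local
coordinate there. Put $p_1$ at $\zeta=s$, where $|s|<\epsilon$, and fix general
points $p_2,p_3$. Eliminating the residue at $p_1$ leaves the condition
\[2sa_1+A_2+A_3=0,\qquad A_i=a_i(x_i-s^2).\]
The part of $\cH$ over this disk is thus
$\{(a_1,A_2,A_3)\in(\CC^*)^3:|A_2+A_3|<2\epsilon|a_1|\}$. It is homotopy
equivalent to $(\CC^*)^3$, and it contains general fibers, as required.

Let $r=4$. Take $R(0)\neq0$. Near $x=0$ put $p_1,p_3$ on one sheet and
$p_2,p_4$ on the other, with
$(x_1,\dots,x_4)=\epsilon(\lambda+1,1,\lambda,0)$. The four points are always
distinct, and the conditions read
\[\textstyle\sum a_i=0,\qquad(a_1+a_3)\lambda+a_1+a_2=0.\]
Let $V\subset(\CC^*)^4\times\CC$ be the set of solutions $(a,\lambda)$. It is a
manifold with coordinates $a_1$, $s=a_1+a_3$ and $\lambda$. Let
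$Q=\{a\in(\CC^*)^4:\sum a_i=0\}$. This is the complement of four planes in
general position, so $\pi_1Q$ is abelian. The projection $V\to Q$ is an
isomorphism over $s\neq0$. It takes a meridian of $\{s=0\}\subset V$ to a
meridian of the connected hypersurface $\{s=0\}\subset Q$. Hence $\pi_1V$ is a
quotient of $\pi_1Q$. The commutators of a finite generating set for the
general fiber $\lambda=2$ therefore die in a compact part of $V$. For small
$\epsilon$ this part maps to $\cH$.

\emph{Case 2: $(g,r,d)=(3,1,4)$.} Let $A$ be the divisor on which $p_1$ is a
Weierstrass point. Off $A$, a function with polar divisor $4p_1$ exists and is
unique up to $u\mapsto\lambda u+c$. So $\Phi=\CC^*\times\CC$. The quotient of
$\cH$ by the mapping class group is connected, by the Clebsch--Hurwitz
classification of simple coverings \cite{mp}. Every component of $\cH$
therefore meets the connected part over $\cT-A$, and $\cH$ is connected.

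Weierstrass points on hyperelliptic curves form a locus of codimension two, and
smooth plane quartics with a flex form an irreducible family. So the mapping
class group permutes the components of $A$ transitively, and one lifted disk is
enough. For small $s$ take the smooth quartic
\[y-y^4=sx^2+x^4,\qquad p_1=(0,0).\]
The Wronskian of $1,x,y$ at $p_1$ is $2s$, so this disk is transverse to $A$.
The functions
\[u_s=\frac{y+sx^2+s^2}{y^2}=\frac{(1-y^3)^2}{x^4}+y^2\]
lift it. The first expression is regular where $y\neq0$, including at infinity.
The second shows that the only pole on $y=0$ is $p_1$, with leading term
$x^{-4}$.
\end{proof}

\subsection*{The induction}

Call an arc system \emph{nonseparating} if the cut surface is connected, or
equivalently if its arcs are independent in $H_1(S,\partial S;\ZZ/2)$. Let $W$
be the complex with one $k$-simplex for each nonseparating system of length
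$k+1$, whose faces are obtained by omitting arcs.

\begin{Lem}\label{arcs}
If $g\geq4$, or if $g=3$ and $r\geq2$, then $W$ is connected and simply
connected.
\end{Lem}

\begin{proof}
Choose two marked points, on different boundary components if possible. Let
$\cD(S)\subset W$ consist of the systems all of whose arcs join these two
points. This is the disordered arc complex. By \cite{hvw} it is
$(2g+\nu-5)/3$-connected, where $\nu\in\{1,2\}$ is the number of boundary
components containing the two points. So $\cD(S)$ is simply connected.

For a simplex $\tau$ of $W$, let $S_\tau$ be the cut surface. Every simplex of
$\cD(S_\tau)\subset\cD(S)$ spans a simplex of $W$ together with $\tau$. A cut
lowers the genus by at most one. So $\cD(S_\tau)$ is connected if $\tau$ is a
vertex, and nonempty if $\tau$ is an edge. In particular $W$ is connected.
Given an edge loop in $W$, choose a vertex of $\cD(S_\tau)$ for each of its
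edges $\tau$. At each vertex $v$ of the loop, join the two adjacent choices by
a path in $\cD(S_v)$. This gives a homotopic loop in $\cD(S)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
Let $\Omega$ be a $B_b$-set with an equivariant map to $\cE(S)$. Call it
\emph{admissible} if each element is fixed by the nodes and cusps for its
image. The cosets of the subgroup generated by the nodes and cusps for $X$ form
such a set. So the proposition says that $\Omega\to\cE(S)$ is bijective
whenever $\Omega$ is admissible, nonempty and transitive. We prove this by
induction on $b$, with $d$ fixed. By Lemma~\ref{low}, we may assume that
Lemma~\ref{arcs} applies.

Write $\Omega_X$ for the fiber over $X$. For a nonseparating arc $e$, consider
the elements of $\Omega$ whose image begins with $e$. Let $\Lambda(e)$ be the
set of their orbits under $\langle\sigma_2,\dots,\sigma_{b-1}\rangle$. By
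induction each orbit maps bijectively to $\cE(S_e)$. The braid
$\delta_i=\sigma_{i-1}\cdots\sigma_1$ moves the $i$th arc to the front. So if
the arc $e_i$ of $X$ is nonseparating, we have a bijection
\[\theta_{X,i}:\Omega_X\to\Lambda(e_i),\qquad
\omega\mapsto[\omega\delta_i].\]
Now $\sigma_j\delta_i$ equals $\delta_i\sigma_j$ if $i<j$, and
$\delta_i\sigma_{j+1}$ if $i>j+1$, while $\sigma_j\delta_j=\delta_{j+1}$. This
has the following consequence.
\begin{itemize}
\item[$(*)$] If $i\neq j$, then $\omega$ and $\omega\sigma_j$ determine the same
element of $\Lambda(e_i)$.
\end{itemize}

Let $(e,e')$ be an edge of $W$. Any $X$ containing it as a subsequence gives a
bijection $\Lambda(e)\leftarrow\Omega_X\to\Lambda(e')$. This does not depend on
$X$. Indeed, by $(*)$ we may move $e$ and $e'$ to the first two places. By
induction, any two systems beginning with $(e,e')$ are related by
$\langle\sigma_3,\dots,\sigma_{b-1}\rangle$, and $(*)$ applies again. Every
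2-simplex of $W$ is contained in a single $X$, so these bijections commute
around it. By Lemma~\ref{arcs}, they identify all the sets $\Lambda(e)$ with
one set $\Lambda$.

The arcs of $X$ span $H_1(S,\partial S;\ZZ/2)$, which has dimension at least
two. So two nonseparating arcs of $X$ are either independent, or both
independent of a third. It follows that $\theta_{X,i}:\Omega_X\to\Lambda$ does
not depend on $i$, and we obtain a map $\theta:\Omega\to\Lambda$. For each $j$
some $e_i$ with $i\neq j$ is nonseparating, so $\theta$ is $B_b$-invariant by
$(*)$. It is therefore constant. It is also bijective on each $\Omega_X$, so
each $\Omega_X$ is a single point.
\end{proof}

\subsection*{Families}

Let $\mathcal C$ be the space of simple coverings $S\to D$ which agree with a
fixed covering near $\partial S$.

\begin{Cor}\label{fill}
If $d\geq4$, then $\mathcal C$ is path connected, and every smooth loop in
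$\mathcal C$ extends to a fibered branched covering
$D^2\times S\to D^2\times D$ which is a product near $\partial S$.
\end{Cor}

\begin{proof}
The identity component of the group of diffeomorphisms of $S$ fixed near
$\partial S$ is contractible \cite{es}, and acts freely on $\mathcal C$. The
quotient is the covering space of the configuration space of $D$ with fiber
$\cE(S)$. By Proposition~\ref{kernel}, $\mathcal C$ is connected and
$\pi_1\mathcal C$ is generated by nodes and cusps.

Consider such a generator, and let its two branch points collide. We obtain a
covering with one point of the form $w^3$, or with two points of the form $w^2$
over the same value. Using a cutoff function, perturb these to $w^3-3zw$, or to
$w^2+z$ and $w^2-z$. As $z$ ranges over a small disk we get a fibered branched
covering with one cusp or node, whose boundary is freely homotopic to the
generator. Replacing $z$ by $\bar z$ gives the inverse. Any loop is thus filled
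by finitely many such disks, together with a family of simple coverings over
their complement.
\end{proof}

\section{Covers of Sphere Bundles}

\begin{proof}[Proof of Theorem~\ref{A}]
A fibered branched covering restricts to a branched covering of $S^2$ on each
component of a reducible fiber, so the condition is necessary. For the
converse, we first construct the preimage of a section of $P$, and then extend
the covering over its complement.

Call an embedded surface $Z\subset M$ \emph{braided} if it misses the critical
points and meets each fiber transversely in $d$ points, with finitely many
exceptions. We require that each exceptional fiber be regular, and that near it
$Z\subset D^2\times\Sigma$ be given by $u(x)=z$ or $u(x)=\bar z$, where
$u:\Sigma\to S^2$ is a simple covering branched at $0$. We orient $Z$ so that
it meets the fibers positively. The monodromy about an exceptional fiber is a
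half twist or its inverse in the surface braid group $B_d(\Sigma)$, and every
half twist occurs.

\emph{Step 1: a braided surface.} The construction is close to that of
multisections by Baykur and Hamada \cite{bh}, who follow Perutz, but we must
keep track of the homology class. Let $H$ be a section of $P$, and let $L$ be
the line bundle with $c_1(L)=\varphi^*[H]$. Write $C$ as the union of a disk
and a surface $C_0$, where $C_0$ consists of small disks joined by bands, and
each critical value is the center of one of the small disks.

Over each small disk $U$ choose a covering $f^{-1}(U)\to U\times S^2$ with the
same degrees as $\varphi$ on the components of the central fiber. Use
Lemma~\ref{model} if that fiber is singular, and a product otherwise. Let $Z$
be the preimage of $U\times\{0\}$. A line bundle on $f^{-1}(U)$ is determined
by its degrees on the components of the central fiber, so $Z$ is the zero set
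of a section of $L$.

Over the core $I$ of a band, extend this section generically. Its zero set in
$I\times\Sigma$ is homologous, relative to its endpoints, to a braid, since we
can alter the class of a braid arbitrarily by pushing one strand around a loop.
That braid is then the zero set of another extension. This defines $Z$ over
$C_0$, dual to $c_1(L)$.

The bundle $L$ extends over the last piece $D^2\times\Sigma$. So the closed
braid $\partial Z$ is homologous to $d\,[S^1\times pt]$, and lies in the kernel
of $B_d(\Sigma)\to\pi_1(\operatorname{Sym}^d\Sigma)=H_1(\Sigma)$. This kernel
is generated by half twists. Writing $\partial Z$ as a word in half twists
extends $Z$ to a closed braided surface.

We may insert into this word a cancelling pair $\sigma_a\sigma_a^{-1}$ for any
arc $a$ joining two of the $d$ points. The arc $a$ is then homotopic in $M$,
with fixed endpoints, to a path in $Z$. After enough insertions $Z$ is
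connected, and the image of $\pi_1Z$ contains that of $\pi_1\Sigma$. A loop in
$C$ lifts to a path in $Z$ which can be closed up by such arcs. Hence
$H_1(Z)\to H_1(M)$ is onto. We also insert one word $\sigma_a^2\sigma_a^{-2}$,
so that some 4-ball $V$ meets $Z$ in a surface of genus one.

The class $[Z]-\varphi^*[H]$ vanishes over $C_0$, so it is a multiple of $F$.
The class of $H$ plus any multiple of the fiber is again represented by a
section. After changing $H$, we have $[Z]=\varphi^*[H]$.

\emph{Step 2: a framing.} Let $N$ be the normal bundle of $H$, regarded as a
bundle on $C$. Since $Z$ is connected and $[Z]^2=d\,[H]^2$, there is an
isomorphism $\psi$ from the normal bundle of $Z$ to $f^*N|_Z$. The fibers of
$P-H$ are contractible. So there is a fiber-preserving map $\varphi_\psi$,
unique up to fiberwise homotopy, with $\varphi_\psi^{-1}(H)=Z$ and normal
derivative $\psi$. We claim that $\varphi_\psi\simeq\varphi$ for some $\psi$.

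Regard both maps as sections of the $S^2$-bundle $f^*P$. Their primary
difference is $[Z]-\varphi^*[H]=0$. Given a homotopy over the 2-skeleton, the
next obstruction lies in $H^3(M;\pi_3S^2)=H_1(M)$. Twist $\psi$ by a map
$Z\to S^1$ dual to an embedded curve $c$. This changes $\varphi_\psi$ only near
$c$, by a generator of $\pi_3S^2$ on each normal 3-disk \cite{po}. So it
changes the obstruction by $\pm[c]$. As $H_1(Z)\to H_1(M)$ is onto, we can make
the obstruction vanish.

The two sections now differ, up to homotopy, by an element of
$\pi_4S^2=\ZZ/2$ inserted in a ball, which we may take to be $V$. This group is
detected by the Arf invariant of the quadratic form $Q$ of a framed surface
\cite{po}. Twisting $\psi$ along a curve $c\subset Z\cap V$ changes that
invariant by $Q(c)$. If $c\cdot c'=1$, then $Q(c+c')=Q(c)+Q(c')+1$. So $Q$ is
nonzero on some curve in $Z\cap V$, and the claim follows.

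\emph{Step 3: the covering.} Take small disks about the critical values of $f$
and the exceptional values of $Z$. Trivialize $P$ over them so that $H$ is the
zero section. Over these disks define $p$ by Lemma~\ref{model}, as in Step 1,
or by $p(z,x)=(z,u(x)-z)$ or $(z,u(x)-\bar z)$. Then $p^{-1}(H)=Z$ there. This
part of $Z$ is a union of disks, so after a homotopy $\psi$ is the normal
derivative of $p$.

Over the rest $C^\circ$ of the base, $Z$ is transverse to the fibers. Using
$\psi$, extend $p$ to a thin tubular neighborhood of $Z$, so that it maps $d$
disks in each fiber diffeomorphically onto a disk about $H$. The complement of
this neighborhood is a bundle over $C^\circ$ whose fiber $S$ is $\Sigma$ minus
$d$ disks. The complement of its image is a disk bundle. It remains to extend,
from $\partial C^\circ$ to $C^\circ$, a family of simple coverings $S\to D$ with
prescribed boundary values. Choose a cell decomposition of $C^\circ$. Over each
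cell these bundles and boundary values are trivial, so Corollary~\ref{fill}
extends $p$ over the 1-skeleton and then over the 2-cells.

The result is a fibered branched covering with $p^{-1}(H)=Z$ and normal
derivative $\psi$. Hence $p\simeq\varphi_\psi\simeq\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crit}]
Given a covering $p$ and a section $H$ of $P$, take $\alpha=p^*[H]$.
Conversely, suppose that $\alpha^2=dk$. Let $L$ be the line bundle with
$c_1(L)=\alpha$, and let $N$ be a line bundle of degree $k$ on $C$. The bundle
$L\oplus(L\otimes f^*N^{-1})$ has Euler number $\alpha\cdot(\alpha-kF)=0$, so
it has a nowhere zero section $(s_0,s_1)$. The ratio $s_0/s_1$ is a
fiber-preserving map to the $S^2$-bundle $N\cup\{\infty\}$, which pulls the
zero section back to $\alpha$. Now apply Theorem~\ref{A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{deg}]
We work modulo torsion. The manifold $M$ has an almost complex structure with
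$c_1\cdot F=2-2h$, so $F\neq0$. Write $F=mF_0$. Since $F_0^2=0$, the number
$c_1\cdot F_0$ is even, so $m$ divides $h-1$. Clearly $m$ divides
$d=\alpha\cdot F$.

Choose one component $A_i$ of each reducible fiber, so that
$A_i\cdot A_j=-\delta_{ij}$ and $A_i\cdot F=0$. By unimodularity there is a
class $\beta$ with $\beta\cdot F_0=1$. After adding multiples of the $A_i$, we
have $\beta\cdot A_i=0$.

(a) If $m=1$, take $\alpha=4\beta-2\sum A_i$. If $m\geq2$, put
$\gamma=\beta-\sum A_i$ and take $\alpha=2\gamma-\gamma^2F_0$. The latter class
has square zero, and degrees $2$ and $2m-2$ on the components of each reducible
fiber.

(b) A section gives $m=1$. In the hyperelliptic case, pull back a section under
the double cover of \cite{f} and project it to $M$. This class meets $F$ twice,
so $m\leq2$. A reducible fiber forces $d\geq2+2$.

(c) Let $d=jm$ and $\alpha=j\beta+sF_0$, so that $\alpha^2=j(j\beta^2+2s)$. We
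can choose $s$ to make this divisible by $d$ whenever $m$ is odd or $j\beta^2$
is even. The classes $\beta$ with $\beta\cdot F_0=1$ span the lattice, so one
of them has even square unless $F_0$ is characteristic. If $F_0$ is
characteristic and $j$ is odd, then every class with $\alpha\cdot F=d$ has odd
square, which is not divisible by an even $d$.
\end{proof}

\section{Resolutions of Branch Surfaces}

In \cite{f}, a singular branch surface is made smooth by blowing up and adding
an exceptional sphere to it. This can be done for a cusp. It cannot be done for
a node, where the local monodromy group is $(\ZZ/2)^2$. So we first trade the
nodes for another singularity. By a \emph{quartic point} we mean a point where
the covering has the form $(z,w^4-4zw)$ or $(z,w^4-4\bar zw)$, the other sheets
over its image being unbranched.

\begin{Lem}\label{trade}
In Corollary~\ref{fill}, the extension may be chosen to have cusps and quartic
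points, but no nodes.
\end{Lem}

\begin{proof}
It suffices to fill the loop given by one node. Choose a Hurwitz system with
transpositions $t_1,\dots,t_b$ in which this loop is $\sigma_1^2$, with
$t_1=(12)$ and $t_2=(34)$. Since $S$ is connected, the graph with edges
$t_3,\dots,t_b$ contains a path from $\{1,2\}$ to $\{3,4\}$. Take a shortest
one. Suppose that it has at least two edges, beginning $(ij),(jk)$. Move $(ij)$
next to $(jk)$ by Hurwitz moves which leave $(ij)$ unchanged. The other edges
of the path are not affected, since they involve neither $i$ nor $j$. One more
move produces $(ik)$ and shortens the path. So, after renumbering the sheets,
we may assume that $t_3=(23)$.

Over a disk containing the first three branch points, the covering now consists
of a quartic polynomial and some trivial sheets. Our loop lies in the space of
polynomials $w^4+aw^2-4zw+c$. In this space two distinct critical points have
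the same value along the hyperplane $z=0$, and our loop is a meridian of it.
Two critical points collide along $a^3+54z^2=0$. A line on which $a\neq0$ and
$c$ are constant meets the first hypersurface once and the second twice,
transversely. Letting $a$ tend to $0$, we see that the loop around a quartic
point is a product of two cusps and a conjugate of our node. Hence the node is
a product of conjugates of that loop and of two inverse cusps.
\end{proof}

\begin{Lem}\label{resolve}
Let $k\in\{3,4\}$, and consider the covering of $\CC^2$ given by
$(z,w)\mapsto(z,y)$ with $y=w^k-kzw$. After suitable blow-ups of the source and
the target over the origin, it becomes a finite covering branched over a smooth
curve.
\end{Lem}

\begin{proof}
Label an exceptional curve by the orders $(i,j)$ to which $z$ and $y$ vanish
along it. Blow up the target to obtain the chain
\[(1,1),(2,3),(1,2)\quad\text{if }k=3,\qquad
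(1,1),(3,4),(2,3),(3,5),(1,2)\quad\text{if }k=4.\]
The branch curve is $y^{k-1}=\mathrm{const}\cdot z^k$. Its proper transform is
smooth, and meets only the curve $(k-1,k)$ of the chain.

A general disk transverse to the curve $(i,j)$ is given by $(z,y)=(t^i,ct^j)$.
Put $w=tW$. For $(i,j)=(k-1,k)$ the equation of the covering becomes
$W^k-kW=c$. For $k=4$ and $(i,j)=(3,5)$ it becomes $W^4-4W=ct$. In both cases
the roots are simple at $t=0$, so the covering is unbranched along these
curves. The remaining curves of the chain and the proper transform are pairwise
disjoint.

The normalized pullback of the covering is thus branched over a smooth curve,
so it is a smooth surface. It maps properly and birationally to the original
source, and is therefore obtained from it by blowing up points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Use Lemma~\ref{trade} in Step 3 of the proof of Theorem~\ref{A}. The branch
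surface is then embedded except at cusps and quartic points. Over a ball about
each of these, the covering is holomorphic in the coordinates $(z,y)$ or
$(\bar z,y)$. It consists of the model in Lemma~\ref{resolve} and some trivial
sheets. Apply that lemma, and blow up each trivial sheet in the same way as the
target. The blow-ups add copies of $\cpb$ in the coordinates $(z,y)$, and
copies of $\cp$ in the coordinates $(\bar z,y)$. The new components of the
branch surface are exceptional spheres, which lie in fibers.
\end{proof}

\section{Examples}

\subsection*{Three sheets}

The use of the transfer to bound the degree of a branched covering goes back to
Berstein and Edmonds \cite{be}. The identity below is a case of the Frobenius
relations of Buchstaber and Rees \cite{br}.

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Let $\Gamma$ be a complex curve of genus 2. On $\Gamma\times\Gamma$, take a
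general pencil in a large multiple of the class
$[\Gamma\times pt]+[pt\times\Gamma]$. Blowing up its base points gives a
Lefschetz fibration $f:M\to S^2$ with sections and irreducible fibers. Let
$x_1,y_1,x_2,y_2$ be a symplectic basis for $H^1$ of the first factor, and use
primes for the second. Consider the following classes in $H^1(M;\mathbb R)$:
\[a_1=x_1+x_1',\quad a_2=y_1-y_1',\quad a_3=x_2+x_2',\quad a_4=y_2-y_2'.\]
Then $a_1a_2a_3a_4[M]=-2$, while $a_ia_j[F]=0$ for all $i,j$. Since the fibers
are irreducible, $a_ia_j$ restricts to zero on every fiber. The same holds on
any blow-up $M'$.

Suppose that $p:M'\to Y$ is a fiber-preserving branched covering of degree
$d\leq3$, where $Y$ is a blown-up $S^2$-bundle. By \cite{be}, $Y$ is the
quotient of a compact space $G$ by a finite group, and there are maps
$\pi_1,\dots,\pi_d:G\to M'$, permuted by the group, which list the preimages of
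a point with multiplicity. The real \v Cech cohomology of $Y$ is the invariant
part of that of $G$, so $\tr(a)=\sum\pi_i^*a$ is a class on $Y$. This transfer
commutes with restriction to fibers. It is an isomorphism on $H^4$, since
$\tr\circ p^*=d$.

The sum of $\pi_{i_1}^*a_1\cdots\pi_{i_4}^*a_4$ over distinct indices
$i_1,\dots,i_4$ is empty. Expand it by inclusion and exclusion, using
$\tr(a_i)\in H^1(Y)=0$. This gives
\[6\tr(a_1a_2a_3a_4)=\tr(a_1a_2)\tr(a_3a_4)-\tr(a_1a_3)\tr(a_2a_4)
+\tr(a_1a_4)\tr(a_2a_3).\]
Each $\tr(a_ia_j)$ restricts to zero on every fiber of $Y$. The classes
supported in fibers span a hyperplane in $H_2(Y)$, so $\tr(a_ia_j)$ is a
multiple of the fiber class. That class has square zero. The right side
therefore vanishes, while the left side does not.
\end{proof}

Taking $\alpha$ to be three times a section in the proof of
Corollary~\ref{crit}, we see that this fibration has a fiber-preserving map of
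degree 3 to an $S^2$-bundle. So Theorems~\ref{A} and \ref{B} and
Corollary~\ref{crit} all fail for $d=3$.

\subsection*{Simple covers with embedded branch surface}

The hypothesis in Theorem~\ref{C}(b) means the following. Over all but finitely
many points of $C$, the branch surface is transverse to the fibers and nothing
is blown up. Over a neighborhood of each remaining point, all the manifolds and
maps are holomorphic for suitable complex structures compatible with the
orientations. The coverings of \cite{f} are modelled on this situation.

For a genus $\gamma$ fibration $X\to C$, put
$\epsilon(X)=\chi(X)-(2-2\gamma)\chi(C)$. The sum $\sign(X)+\epsilon(X)$ is
unchanged by ordinary blow-ups. We use the following known facts. Let $X$ be
relatively minimal, hyperelliptic, and holomorphic near its singular fibers,
with $\gamma\geq2$. Then each singular fiber contributes at least 1 to
$\epsilon(X)$, and
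\begin{equation}\label{slope}
(2\gamma+1)\sign(X)+(\gamma+1)\epsilon(X)\geq0.
\end{equation}
Indeed, by Endo's signature formula and Terasoma's appendix to it \cite{en},
the left side is $\gamma$ times the sum of the Horikawa indices of the singular
fibers, and these are nonnegative \cite{aa}.

\begin{proof}[Proof of Theorem~\ref{C}(b)]
Let $M'\to Y$ be the covering, let $d\geq2$ be its degree, and let $B$ be its
branch surface. Then $B$ meets a general fiber in $b=2h+2d-2$ points. We have
$\chi(M')=d\chi(Y)-\chi(B)$, and $\sign(M')=d\sign(Y)-B^2/2$ by \cite{v}. Since
$\sign(Y)+\chi(Y)=2\chi(C)$, it follows that
\[\sign(M)+\mu=\sign(M')+\epsilon(M')=b\chi(C)-\chi(B)-B^2/2.\]
The right side depends only on $B$.

Composing the monodromy of the covering with the sign of a permutation gives a
double cover of $Y$ branched over $B$. It is a hyperelliptic fibration of genus
$\gamma=h+d-2$. Let $X$ be its relative minimalization. The same computation
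gives $\sign(X)+\epsilon(X)=\sign(M)+\mu$.

The monodromy of $f$ about a critical value has infinite order. So does the
monodromy of the $b$ branch points in the mapping class group of the punctured
sphere, of which it is a lift. Hence $X$ has a singular fiber there, and
$\epsilon(X)\geq\mu$. By \eqref{slope},
\[\sign(M)+\mu\ \geq\ \frac{\gamma}{2\gamma+1}\,\epsilon(X)\ \geq\
\frac{h}{2h+1}\,\mu,\]
which is the stated inequality. It is equivalent to the slope inequality
\[3\sign(M)+2\mu\geq\Bigl(4-\frac4h\Bigr)\frac{\sign(M)+\mu}{4}.\]
For every $h\geq3$, Monden \cite{mo} has constructed relatively minimal
Lefschetz fibrations over $S^2$ which violate it.
\end{proof}

\begin{thebibliography}{HVW}

\bibitem[Ap]{ap} N. Apostolakis, \emph{On 4-fold covering moves,} Algebr. Geom.
Topol. {\bf 3} (2003), 117--145.

\bibitem[AA]{aa} T. Arakawa and T. Ashikaga, \emph{Local splitting families of
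hyperelliptic pencils, I,} Tohoku Math. J. {\bf 53} (2001), 369--394.

\bibitem[Au]{au} D. Auroux, \emph{Symplectic 4-manifolds as branched coverings
of $\cp$,} Invent. Math. {\bf 139} (2000), 551--602.

\bibitem[BH]{bh} R. \.I. Baykur and N. Hamada, \emph{Sections, pseudosections,
and multisections of Lefschetz fibrations,} arXiv:2610.01776.

\bibitem[BE]{be} I. Berstein and A. Edmonds, \emph{The degree and branch set of
a branched covering,} Invent. Math. {\bf 45} (1978), 213--220.

\bibitem[BW]{bw} J. Birman and B. Wajnryb, \emph{3-fold branched coverings and
the mapping class group of a surface,} Lecture Notes in Math. {\bf 1167},
Springer (1985), 24--46.

\bibitem[BP]{bp} I. Bobtcheva and R. Piergallini, \emph{Covering moves and
Kirby calculus,} arXiv:math/0407032.

\bibitem[BR]{br} V. Buchstaber and E. Rees, \emph{Frobenius $n$-homomorphisms,
transfers and branched coverings,} Math. Proc. Cambridge Philos. Soc.
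{\bf 144} (2008), 1--12.

\bibitem[CHS]{chs} W. Chang, F. Haiden and S. Schroll, \emph{Braid group
actions on branched coverings and full exceptional sequences,}
arXiv:2301.04398.

\bibitem[D]{d} S. Donaldson, \emph{Lefschetz pencils on symplectic manifolds,}
J. Differential Geom. {\bf 53} (1999), 205--236.

\bibitem[ES]{es} C. Earle and A. Schatz, \emph{Teichm\"uller theory for
surfaces with boundary,} J. Differential Geom. {\bf 4} (1970), 169--185.

\bibitem[Ed]{ed} A. Edmonds, \emph{Deformation of maps to branched coverings in
dimension two,} Ann. of Math. {\bf 110} (1979), 113--125.

\bibitem[En]{en} H. Endo, \emph{Meyer's signature cocycle and hyperelliptic
fibrations,} with an appendix by T. Terasoma, Math. Ann. {\bf 316} (2000),
237--257.

\bibitem[F0]{f0} T. Fuller, \emph{Lefschetz fibrations and 3-fold branched
covering spaces,} arXiv:math/9806010.

\bibitem[F]{f} T. Fuller, \emph{Hyperelliptic Lefschetz fibrations and branched
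covering spaces,} Pacific J. Math. {\bf 196} (2000), 369--393.

\bibitem[GS]{gs} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby
calculus,} Amer. Math. Soc., 1999.

\bibitem[HVW]{hvw} O. Harr, M. Vistrup and N. Wahl, \emph{Disordered arcs and
Harer stability,} arXiv:2211.03858.

\bibitem[K]{k} A. Kas, \emph{On the handlebody decomposition associated to a
Lefschetz fibration,} Pacific J. Math. {\bf 89} (1980), 89--104.

\bibitem[LP]{lp} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with
boundary as branched covers of $B^4$,} Invent. Math. {\bf 143} (2001),
325--348.

\bibitem[Mo]{mo} N. Monden, \emph{Lefschetz fibrations with small slope,}
Pacific J. Math. {\bf 267} (2014), 243--256.

\bibitem[MP]{mp} M. Mulazzani and R. Piergallini, \emph{Lifting braids,} Rend.
Istit. Mat. Univ. Trieste {\bf 32}, Suppl. 1 (2001), 193--219.

\bibitem[N]{n} M. Nori, \emph{Zariski's conjecture and related problems,} Ann.
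Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.

\bibitem[OT]{ot} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes,}
Springer, 1992.

\bibitem[PZ]{pz} R. Piergallini and D. Zuddas, \emph{Branched coverings of
$\cp$ and other basic 4-manifolds,} Bull. London Math. Soc. {\bf 53} (2021),
825--842.

\bibitem[Po]{po} L. Pontryagin, \emph{Smooth manifolds and their applications
in homotopy theory,} Amer. Math. Soc. Transl. (2) {\bf 11} (1959), 1--114.

\bibitem[ST]{st} B. Siebert and G. Tian, \emph{On hyperelliptic
$C^\infty$-Lefschetz fibrations of four-manifolds,} Commun. Contemp. Math.
{\bf 1} (1999), 255--280.

\bibitem[S]{s} I. Smith, \emph{Symplectic geometry of Lefschetz fibrations,}
Dissertation, Oxford University, 1998.

\bibitem[V]{v} O. Viro, \emph{Signature of a branched covering,} Math. Notes
{\bf 36} (1984), 772--776.

\end{thebibliography}
\end{document}
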